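\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\iR}{\widehat{\mathcal R}}
\newcommand{\fR}{\underline{\widehat{\mathcal R}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\iG}{\widehat{\mathcal G}}
\newcommand{\sG}{\widehat G}
\newcommand{\sF}{\widehat F}
\newcommand{\ellhat}{\hat\ell}
\newcommand{\bi}{\mathbf i}
\newcommand{\bG}{\mathbf G}
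\newcommand{\db}{d^{\beta}}

\begin{document}
\title{On some involution words in type D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Standard tableaux count the reduced words for the longest element of a classical Weyl group, provided that in type D one identifies the two generators at the fork of the Coxeter diagram. Marberg and Pawlowski conjectured that standard tableaux also count involution words in type D, with or without a twist by the diagram automorphism. We prove this conjecture and extend it from the longest element to every diagonal signed involution. The count follows from an exact formula for a type D analogue of the involution Grothendieck polynomials. As a second application, we show that the symmetric function attached to the longest element is the square of a $K$-theoretic Schur $P$-function.
\end{abstract}

\tableofcontents

\section{Introduction}

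Our subject is the enumeration of \defn{involution words} in Weyl groups of type D, along with a family of \defn{Grothendieck polynomials} that generate these words. We begin with the counting problem and its history. After that we recall the type A construction that suggested our method, and then describe what is proved.

\subsection{Involution words}

Let $W$ be a Coxeter group with simple generators $s_i$ and length function $\ell$. The \defn{Demazure product} is the associative operation $\circ$ on $W$ for which $w\circ s_i$ is the longer of $w$ and $ws_i$. Fix an automorphism $\theta$ of $W$ that permutes the simple generators and has $\theta^2=\mathrm{id}$. A \defn{twisted involution} is an element $w$ with $\theta(w)=w^{-1}$. An \defn{involution word} for $w$ is a word $i_1i_2\cdots i_m$ of least possible length such that
\[
w=\theta(s_{i_m})\circ\cdots\circ\theta(s_{i_1})\circ s_{i_1}\circ\cdots\circ s_{i_m}.
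\]
Write $\iR_\theta(w)$ for the set of these words. They label saturated chains in the weak order of Richardson and Springer \cite{RS}, and through Brion's formula \cite{Brion} they control the cohomology classes of symmetric orbit closures in flag varieties.

Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$, and put $\delta_n=(n-1,\dots,2,1)$. The longest element has $f^{\delta_n}$ reduced words in type $A_{n-1}$ \cite{Stanley} and $f^{(n^n)}$ reduced words in type $B_n$ \cite{Haiman}. For involution words, Hamaker, Marberg, and Pawlowski \cite{HMP} found a product formula in type A. Marberg and Pawlowski \cite{MP} then showed that the number in type $B_n$ is $f^{\delta_{n+1}}$. This leaves type D.

\subsection{Flattened words in type D}

Let $B_n$ be the group of permutations $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$. Write $\bar1=-1$ and define
\[
s_0=(-1,1),\qquad s_i=(i,i+1)(-i,-i-1)\ \text{ for }i\geq1,\qquad s_{\bar1}=s_0s_1s_0.
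\]
For $n\geq2$, the Weyl group $D_n\subset B_n$ has simple generators $s_{\bar1},s_1,\dots,s_{n-1}$. Its diagram automorphism $w^*=s_0ws_0$ interchanges $s_1$ and $s_{\bar1}$ and fixes the longest element $w_0$.

To \defn{flatten} a word is to replace each letter $\bar1$ by $1$. Billey and Haiman \cite{BH} observed that in type D it is the flattened reduced words for $w_0$ that are counted by standard tableaux. Let $\fR_\theta(w)$ be the set of flattenings of the words in $\iR_\theta(w)$, and let $\delta_n\cup(c)$ be the partition formed by adding a part $c$ to $\delta_n$. The following prediction is made in the closing section of \cite{MP}.

\begin{conjecture}[Marberg--Pawlowski]\label{mp-conj}
If $n\geq 3$ and $w_0$ is the longest element of $D_n$, then
\[
|\fR_{\mathrm{id}}(w_0)|=f^{\delta_n\cup(\lfloor n/2\rfloor)}
\qquad\text{and}\qquad
|\fR_{*}(w_0)|=f^{\delta_n\cup(\lceil n/2\rceil-1)}.
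\]
\end{conjecture}

\begin{example}
When $n=3$ the set $\iR_{\mathrm{id}}(w_0)$ consists of
\[
1\bar121,\quad 1\bar12\bar1,\quad \bar1121,\quad \bar112\bar1,\quad 12\bar12,\quad \bar1212,\quad 21\bar12,\quad 2\bar112.
\]
These flatten to $1121$, $1212$, and $2112$, and $f^{(2,1,1)}=3$. The predicted values are $70$ and $35$ for $n=4$, and both are $5775$ for $n=5$.
\end{example}

As far as we know, the conjecture has been established only for small $n$, by computer. The closest later work of which we are aware is Marberg's study \cite{Marberg} of the terms in Brion's formula for the classical groups. That paper defines involution Schubert polynomials in type D and poses further conjectures about them. We do not use its results.

\subsection{Orthogonal and involution Grothendieck polynomials}

Two families of polynomials are attached to involutions $z$ in the symmetric group. The \defn{orthogonal Grothendieck polynomials} $\cG^{\mathsf O}_z$ represent $K$-theory classes of orthogonal orbit closures, and in general they do not obey a divided difference recurrence \cite{WY}. The \defn{involution Grothendieck polynomials} $\iG^{\mathsf A}_z$ of \cite{MP2} are sums of Grothendieck polynomials over the permutations $w$ with $w^{-1}\circ w=z$. Marberg and Wen \cite[Thms.~3.2 and 3.3]{MW} showed that the second family obeys the recurrence at every index, and that
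\begin{equation}\label{mw-eq}
\textstyle\cG^{\mathsf O}_z=\iG^{\mathsf A}_z\prod_{i=1}^k(2+\beta x_i)
\end{equation}
whenever $z=(1,b_1)(2,b_2)\cdots(k,b_k)$ is vexillary.

We borrow this idea and run it in the opposite direction. In type D the combinatorial family is the unknown one. So we write down the formula expected for a suitable orbit closure, divide by factors of the form $2+\beta u$, and prove that the quotient generates a solution to the recurrence.

\subsection{Summary of results}

Section~\ref{prelim-sect} defines a type D involution Grothendieck polynomial $\iG_z$ for each involution $z\in B_n$. Involutions outside $D_n$ encode the twisted case. For a set $P\subseteq[n]=\{1,\dots,n\}$, let $z_P$ be the \defn{diagonal involution} that negates the elements of $P$ and fixes the rest of $[n]$. Both halves of Conjecture~\ref{mp-conj} concern involutions of this kind.

Section~\ref{main-sect} proves an exact formula for every $\iG_{z_P}$ (see Theorem~\ref{main-thm}). The starting point for \eqref{mw-eq} is a pipe dream formula, for which we have no counterpart. We use the word property of Hansson and Hultman \cite{HH} instead, and this reduces the theorem to a few identities in at most three integration variables.

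Section~\ref{app-sect} studies the symmetric function $\sG_z$ obtained from $\iG_z$ by setting its non-symmetric variables to zero. We express $\sG_{z_P}$ as a determinant, which at $\beta=0$ is a power of two times one Schur $S$-function (see Theorem~\ref{S-thm}). For many sets $P$ the determinant is a perfect square (see Theorem~\ref{GP-thm}). In particular,
\[
\sG_{w_0}=\bigl(GP_{(n-1,n-3,n-5,\dots)}\bigr)^2,
\]
where $GP_\mu$ is the \defn{$K$-theoretic Schur $P$-function} of Ikeda and Naruse \cite{IN}.

Finally, Theorem~\ref{count-thm} shows that each of the $2^n$ diagonal involutions has exactly $f^{\lambda(P)}$ flattened involution words, for an explicit partition $\lambda(P)$. Conjecture~\ref{mp-conj} is a special case (see Corollary~\ref{conj-cor}). Our proof is algebraic and does not give a bijection.

\section{Preliminaries}\label{prelim-sect}

Here we fix conventions for signed involutions and for divided differences in type D. We then introduce the polynomials $\iG_z$ and characterize them by a recurrence.

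\subsection{Signed involutions and weak order}

Let $I_n^+$ and $I_n^-$ be the sets of involutions in $D_n$ and in $B_n\setminus D_n$. Put $I^\pm=\bigcup_nI_n^\pm$, and call $1\in I^+$ and $s_0\in I^-$ the \defn{base points}. The map $z\mapsto s_0z$ is a bijection from $I_n^-$ to the set of $*$-twisted involutions in $D_n$. Accordingly, we set
\[
\iR(z)=\iR_{\mathrm{id}}(z)\ \text{ for }z\in I^+\qquad\text{and}\qquad\iR(z)=\iR_*(s_0z)\ \text{ for }z\in I^-.
\]
Let $\fR(z)$ be the set of flattenings of these words and let $\ellhat(z)$ be their common length.

For a letter $i\in\{\bar1,1,2,\dots\}$, define $z\star s_i$ to be $zs_i$ if $z$ commutes with $s_i$, and $s_izs_i$ otherwise. The \defn{descent set} $\Des(z)$ contains $i\geq1$ when $z(i)>z(i+1)$, and contains $\bar1$ when $z(1)+z(2)<0$. The following facts are standard \cite{Hultman,RS}. The set $\iR(z)$ consists of the shortest words with $z=z_0\star s_{i_1}\star\cdots\star s_{i_m}$, where $z_0$ is the relevant base point and the operations are performed from left to right. Moreover,
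\begin{equation}\label{length-eq}
\ellhat(z\star s_i)=\begin{cases}\ellhat(z)-1&\text{if }i\in\Des(z)\\ \ellhat(z)+1&\text{if }i\notin\Des(z).\end{cases}
\end{equation}

For $z\in B_n$ let $-z\in B_n$ be the map $j\mapsto-z(j)$. Negation commutes with each operation $\star s_i$ for $i<n$, and it complements descent sets within $\{\bar1,1,\dots,n-1\}$. The negatives of the base points are $z_{[n]}$ and $z_{[2,n]}$, where $[2,n]=\{2,\dots,n\}$. In some order these are $w_0$ and $s_0w_0$.

We will need the next theorem, whose untwisted type D case is due to Hu and Zhang \cite{HZ}.

\begin{theorem}[Hansson--Hultman \cite{HH}]\label{hh-thm}
Any two words in $\iR_\theta(w)$ are linked by a sequence of braid moves and of moves that exchange a prefix in $\iR_\theta(w_J)$ for another element of $\iR_\theta(w_J)$. Here $w_J$ is the longest element of a finite standard parabolic subgroup $W_J$ preserved by $\theta$. One needs only those $W_J$ that are dihedral, of type $B_3$ or $H_3$, of type $A_3$ with $\theta$ acting nontrivially, or of type $D_4$ with $\theta$ acting trivially.
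\end{theorem}

A commuting pair of generators fixed by $\theta$ contributes only a braid move. The sets $J$ that matter in $D_n$ are therefore
\begin{equation}\label{J-eq}
\begin{aligned}
&\{k,k+1\}\text{ for }k\geq1,&&\{\bar1,2\},&&\{\bar1,1,2,3\}&&\text{when }\theta=\mathrm{id},\\
&\{k,k+1\}\text{ for }k\geq2,&&\{\bar1,1\},&&\{\bar1,1,2\}&&\text{when }\theta=*.
\end{aligned}
\end{equation}

\subsection{Divided difference operators}

Let $\beta$, $x_i$, and $y_i$ be commuting indeterminates, with $\deg\beta=-1$ and $\deg x_i=\deg y_i=1$. Write
\[
a\oplus b=a+b+\beta ab,\qquad a\ominus b=\tfrac{a-b}{1+\beta b},\qquad\ominus a=0\ominus a.
\]
Let $\Gamma$ be the ring of formal power series $f(y;x)$ over $\mathbb C[\beta]$ that involve finitely many $x_i$, are symmetric in the $y_i$, and satisfy $f(t,\ominus t,y_1,y_2,\dots;x)=f(y_1,y_2,\dots;x)$. Signed permutations act on $\Gamma$, with $s_i$ interchanging $x_i$ and $x_{i+1}$ for $i\geq1$ and with
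\[
s_0f=f(x_1,y_1,y_2,\dots;\ominus x_1,x_2,x_3,\dots).
\]
Thus $s_{\bar1}f=f(x_1,x_2,y_1,y_2,\dots;\ominus x_2,\ominus x_1,x_3,\dots)$. Put $\gamma_i=x_{i+1}\ominus x_i$ for $i\geq1$ and $\gamma_{\bar1}=x_1\oplus x_2$, and define
\begin{equation}\label{dd-eq}
\partial_if=\frac{s_if-f}{\gamma_i}-\beta f\qquad\text{for }i\in\{\bar1,1,2,\dots\}.
\end{equation}
For $i\geq1$ these are the usual $K$-theoretic divided differences, while $\partial_{\bar1}=s_0\partial_1s_0$. They lower degree by one, satisfy $\partial_i^2=-\beta\partial_i$, and obey the braid relations of type D. Also, $\partial_i(fg)=f\,\partial_ig$ whenever $s_if=f$.

\subsection{Involution Grothendieck polynomials in type D}

Consider the algebra with generators $T_{\bar1},T_1,\dots,T_{n-1}$, subject to $T_i^2=\beta T_i$ and the braid relations of $D_n$. It has a basis $\{T_w:w\in D_n\}$. Let $h_i(t)=1+tT_i$, so that $h_i(t)h_i(t')=h_i(t\oplus t')$, and set
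\[
A_i(t)=h_{n-1}(t)\cdots h_{i+1}(t)h_i(t),\qquad
F(t)=h_{n-1}(t)\cdots h_2(t)h_{\bar1}(t)h_1(t)h_2(t)\cdots h_{n-1}(t).
\]
It is known that $A_i(t)$ commutes with $A_i(t')$ \cite{FK}, and that $F(t)$ commutes with $F(t')$ and has inverse $F(\ominus t)$ \cite{KN}. Following Kirillov and Naruse \cite{KN}, define the \defn{type D Grothendieck polynomials} $\cG_w\in\Gamma$ by
\[
\textstyle\bG:=F(y_1)F(y_2)F(y_3)\cdots A_1(x_1)A_2(x_2)\cdots A_{n-1}(x_{n-1})=\sum_{w\in D_n}\cG_wT_w.
\]
Each $\cG_w$ is homogeneous of degree $\ell(w)$ and does not depend on $n$.

\begin{definition}
The \defn{involution Grothendieck polynomial} of $z\in I^\pm$ is
\[
\textstyle\iG_z=\sum_w\beta^{\ell(w)-\ellhat(z)}\cG_w.
\]
The sum is over all $w$ with $w^{-1}\circ w=z$ if $z\in I^+$, and over all $w$ with $(w^*)^{-1}\circ w=s_0z$ if $z\in I^-$.
\end{definition}

It is convenient to restate this in terms of the right module with basis $\{m_z:z\in I_n^\pm\}$, in which $m_zT_i$ equals $\beta m_z$ for $i\in\Des(z)$ and $m_{z\star s_i}$ for $i\notin\Des(z)$. This is a module because $\circ$ is associative. If $z_0$ is the base point, then
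\begin{equation}\label{module-eq}
\textstyle m_{z_0}\bG=\sum_z\iG_z\,m_z.
\end{equation}
The following is the type D version of \cite[Thm.~3.3]{MW}.

\begin{proposition}\label{rec-prop}
For all $z\in I^\pm$ and all letters $i$, we have
\begin{equation}\label{rec-eq}
\partial_i\iG_z=\begin{cases}\iG_{z\star s_i}&\text{if }i\in\Des(z)\\-\beta\iG_z&\text{if }i\notin\Des(z).\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Take $n$ large. By \eqref{module-eq} it is enough to know that $\partial_i\bG=\bG\cdot(T_i-\beta)$. This is proved in \cite{KN}, but we recall the reason in order to confirm our conventions. For $i\geq1$ we have $A_i(x_i)A_{i+1}(x_{i+1})=A_i(x_i)A_i(x_{i+1})h_i(\ominus x_{i+1})$. Hence $s_i\bG=\bG\,h_i(\gamma_i)$, which gives the identity. Next, let $*$ interchange $T_1$ and $T_{\bar1}$. Since $F(t)^*=F(t)$ and $F(t)A_1(\ominus t)=A_1(t)^*$, we have $s_0\bG=\bG^*$. The case $i=\bar1$ therefore follows from the case $i=1$.
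\end{proof}

\begin{lemma}\label{unique-lem}
Fix a sign $\epsilon$. Suppose that $\Psi_z\in\Gamma$ is homogeneous of degree $\ellhat(z)$ for each $z\in I^\epsilon$, that $\Psi_z=1$ at the base point, and that this family satisfies \eqref{rec-eq}. Then $\Psi_z=\iG_z$ for all $z\in I^\epsilon$.
\end{lemma}

\begin{proof}
Otherwise, choose $z$ with $\ellhat(z)$ minimal such that $d=\Psi_z-\iG_z$ is nonzero. Then $\ellhat(z)>0$, so the part $d_0$ of $d$ with lowest degree in $x$ and $y$ has positive degree. For every $i$ we have $\partial_id\in\{0,-\beta d\}$, which means that $s_id-d\in\{\beta\gamma_id,0\}$. Comparing lowest terms for $i\geq1$ shows that $d_0$ is symmetric in all the $x_i$. As only finitely many of these variables occur, $d_0$ involves none of them. Comparing lowest terms for $i=\bar1$ now gives $d_0(x_1,x_2,y_1,y_2,\dots)=d_0(y_1,y_2,\dots)$. This forces $d_0$ to be constant, a contradiction.
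\end{proof}

\section{Formulas for diagonal involutions}\label{main-sect}

The result of this section is Theorem~\ref{main-thm}, which expresses $\iG_{z_P}$ as an iterated contour integral. We state it first, then collect the identities needed to prove it.

\subsection{Setting up the main theorem}

For $k\geq1$ define
\[
\phi_0(u)=\prod_j\frac{u\oplus y_j}{u\ominus y_j},\qquad
\phi_k(u)=\phi_0(u)\prod_{i=1}^k(u\oplus x_i),\qquad
\phi_{-k}(u)=\phi_0(u)\prod_{i=1}^k\frac1{u\ominus x_i}.
\]
Both $\phi_k$ and $\phi_{-k}$ are fixed by $s_i$ for all $i\geq1$ with $i\neq k$. In addition, $\phi_k$ is fixed by $s_0$ when $k\geq1$ and by $s_{\bar1}$ when $k\geq2$.

Fix a sign $\epsilon$. Call a positive integer $j$ \defn{marked} if $\epsilon=+$ and $j$ is odd, or if $\epsilon=-$ and $j$ is even. Define weights $\omega_j(u)$ by the table
\[
\begin{array}{c|cc}
&j\text{ marked}&j\text{ unmarked}\\\hline
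\epsilon=+&1/(2+\beta u)&1\\
\epsilon=-&u/(2+\beta u)&1/u
\end{array}
\]
For $i<j$, let $\kappa_{ij}=u_j\ominus u_i$ if $j-i$ is even and $\kappa_{ij}=1/(u_j\oplus u_i)$ if $j-i$ is odd. Finally, abbreviate $\db u=\frac{du}{2\pi\sqrt{-1}\,(1+\beta u)}$.

\begin{definition}
Given positive integers $p_1,\dots,p_r$, let
\begin{equation}\label{Phi-eq}
\Phi^\epsilon(p_1,\dots,p_r)=\oint\cdots\oint\ \prod_{j=1}^r\omega_j(u_j)\phi_{p_j-1}(u_j)\prod_{i<j}\kappa_{ij}\ \db u_1\cdots\db u_r.
\end{equation}
The empty integral is $1$. For a set $P=\{p_1>\dots>p_r\}$, let $\Phi_P=\Phi^\epsilon(p_1,\dots,p_r)$ where $\epsilon$ is the sign of $(-1)^r$. With this choice the last index $r$ is unmarked.
\end{definition}

In \eqref{Phi-eq} we take $|\beta|\leq1$ and integrate over circles $|u_j|=\rho_j\leq\frac1{10}$ with $\rho_{j+1}\geq2\rho_j$. Only finitely many $y_j$ are nonzero, and all $x_i$ and $y_j$ are much smaller than $\rho_1$. The integral is holomorphic in $\beta$, $x$, and $y$. Rescaling the $u_j$ shows that it is homogeneous, so each Taylor coefficient in $x$ and $y$ is a monomial in $\beta$. As $\phi_0$ is unchanged by adding a variable $y_j=0$ or a pair of variables $t,\ominus t$, these Taylor series define an element of $\Gamma$. We may apply the operators $s_i$ and $\partial_i$ under the integral sign, and we may assume $\beta\neq0$ when proving identities.

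\begin{theorem}\label{main-thm}
If $P$ is any finite set of positive integers, then $\iG_{z_P}=\Phi_P$.
\end{theorem}

The proof is postponed to Section~\ref{proof-sect}.

\begin{example}
The longest element of $D_3$ is $z_{\{2,3\}}$, so
\[
\iG_{w_0}=\oint\!\!\oint\frac{\phi_2(u)\phi_1(v)}{(2+\beta u)(u\oplus v)}\,\db u\,\db v.
\]
If $y_1$ is the only nonzero $y$-variable, then this is $y_1(y_1\oplus x_1)^2(y_1\oplus x_2)$. Setting $\beta=y_1=x_1=x_2=1$ gives $27$. This is the number of subsequences of the word $2\bar112212$ whose Demazure product $w$ satisfies $w^{-1}\circ w=w_0$.
\end{example}

\begin{remark}
Residue formulas of this general form are a standard way to write $K$-theory classes of degeneracy loci; see \cite{HIMN,RSz}. Without the factors $2+\beta u$, the integral $\Phi_P$ is what one expects for the isotropic flags whose terms meet, alternately, the two summands of an orthogonal decomposition $V_1\oplus V_2$. Such a locus is stable under $\mathrm{SO}(V_1)\times\mathrm{SO}(V_2)$, and we divided by $2+\beta u$ in imitation of \eqref{mw-eq}. This geometry served only as a guide, and no proof below relies on it.
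\end{remark}

\subsection{Residue identities}

Throughout this subsection $\epsilon$ is fixed and $\Phi=\Phi^\epsilon$. A \defn{simple product} of degree $d$ is a finite product of factors $(u\oplus c)^{\pm1}$ whose exponents add up to $d$, where each point $\ominus c$ lies inside the circle of integration for $u$. The first lemma is familiar from the theory of stable Grothendieck polynomials; compare \cite[\S4]{RSz}.

\begin{lemma}\label{simple-lem}
If $f$ is a simple product of degree $-1$, then $\oint f(u)\,\db u=1$.
\end{lemma}

\begin{proof}
The form $f(u)\,du/(1+\beta u)$ has no residue at infinity, and its only pole outside the circle is at $u=-1/\beta$. Every factor $u\oplus c$ equals $-1/\beta$ at that point, so the residue there is $-1$.
\end{proof}

As a function of $u_j$, the product $\prod_{i<j}\kappa_{ij}$ is simple of degree $0$ when $j$ is odd and of degree $-1$ when $j$ is even. For either sign $\epsilon$ it follows that
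\begin{equation}\label{degree-eq}
\omega_j(u_j)\phi_0(u_j)\prod_{i<j}\kappa_{ij}=
\begin{cases}
\frac{1}{2+\beta u_j}\cdot(\text{simple of degree }0)&\text{if $j$ is marked}\\
\text{simple of degree }-1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{order-lem}
Multiply the integrand of \eqref{Phi-eq} by any function that is holomorphic for $|u_1|,\dots,|u_r|<\frac12$. The resulting integral has the same value for all radii $\rho_j\leq\frac1{10}$ such that $\rho_i$ and $\rho_j$ differ by a factor of at least $2$ whenever $j-i$ is odd.
\end{lemma}

\begin{proof}
The only poles involving two variables are at $u_i=\ominus u_j$ with $j-i$ odd. So it suffices to move the circle for $u=u_i$ past the circle for $v=u_j$, where $i$ and $j$ have opposite parity and all other radii are far from these two. This changes the integral by the integral of the residue at $u=\ominus v$. We check that the residue is holomorphic in $v$ inside its circle, so that the change is zero.

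The product $\omega_i(\ominus v)\omega_j(v)$ is holomorphic, as is $\phi_0(\ominus v)\phi_0(v)=\prod_l(1+\beta y_l)^2$. Any third variable $t$ shares its parity with exactly one of $u$ and $v$. Up to units, it therefore contributes either $(u-t)/(v\oplus t)$ or $(v-t)/(u\oplus t)$. At $u=\ominus v$ these equal $-1/(1+\beta v)$ and $-(1+\beta v)$. The remaining factors are holomorphic in $v$.
\end{proof}

\begin{lemma}\label{dd-lem}
For $k\geq1$ the following identities hold:
\begin{align}
\partial_k(u\oplus x_k)&=1,\label{dd1}\\
\partial_k\bigl((u\oplus x_k)(v\oplus x_k)\bigr)&=u\oplus v\oplus x_k\oplus x_{k+1},\label{dd2}\\
\partial_k\bigl((u\ominus x_{k+1})(v\oplus x_k)\bigr)&=u\oplus v,\label{dd3}\\
\partial_{\bar1}\partial_1\phi_1(u)&=(u\oplus u)\,\phi_{-2}(u).\label{dd4}
\end{align}
\end{lemma}

\begin{proof}
Put $U=1+\beta u$ and $X_i=1+\beta x_i$, so that $u\oplus x_i=(UX_i-1)/\beta$ and $u\ominus x_i=(U/X_i-1)/\beta$. The first three identities follow from $\partial_k1=-\beta$, $\partial_kX_k=0$, and $\partial_kX_k^2=\beta X_kX_{k+1}$, since $X_kX_{k+1}$ is fixed by $s_k$. For the last, \eqref{dd1} gives $\partial_1\phi_1=\phi_0$, and then
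\[
\partial_{\bar1}\phi_0(u)=\phi_{-2}(u)\,\frac{(UX_1-1)(UX_2-1)-(U-X_1)(U-X_2)}{\beta(X_1X_2-1)}=\phi_{-2}(u)\,\frac{U^2-1}{\beta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{rules-lem}
Let $p=(p_1,\dots,p_r)$ and let $k\geq1$.
\begin{enumerate}
\item[(a)] If exactly one entry of $p$ equals $k+1$, then $\partial_k\Phi(p)$ is obtained from $\Phi(p)$ by changing that entry to $k$.
\item[(b)] If $r$ is unmarked and $p_r=1$, then $\Phi(p)=\Phi(p_1,\dots,p_{r-1})$.
\item[(c)] If $r$ is marked, $p_r=2$, and all other entries exceed $2$, then $\partial_{\bar1}\partial_1\Phi(p)=\Phi(p_1,\dots,p_{r-1})$.
\item[(d)] If $p$ is strictly decreasing and contains $k+2$, $k+1$, and $k$, then $\partial_k\partial_{k+1}\Phi(p)=\partial_{k+1}\partial_k\Phi(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds since $\partial_k\phi_k=\phi_{k-1}$ and all other factors of the integrand are fixed by $s_k$. Part (b) follows by integrating over $u_r$, using \eqref{degree-eq} and Lemma~\ref{simple-lem}.

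In part (c), identity \eqref{dd4} replaces $\phi_1(u_r)$ by $(2+\beta u_r)\,u_r\,\phi_{-2}(u_r)$. The first factor cancels the denominator in \eqref{degree-eq}. What remains is a simple product of degree $-1$ in $u_r$, so Lemma~\ref{simple-lem} applies.

For part (d), let $u$, $v$, $t$ be the consecutive variables belonging to the entries $k+2$, $k+1$, $k$. Let $\Omega$ be the integrand obtained by changing all three entries to $k$. By \eqref{dd1} and \eqref{dd2}, the two sides are the integrals of $(u\oplus v\oplus x_k\oplus x_{k+1})\,\Omega$ and $(u\oplus x_k)\,\Omega$. Their difference is the integral of
\[
(1+\beta x_k)(v\oplus x_{k+1})(1+\beta u)\,\Omega.
\]
The variables $u$ and $t$ have indices of the same parity, so $\Omega$ is $t\ominus u$ times a function symmetric in $u$ and $t$. Since $(1+\beta u)(t\ominus u)=t-u$, the displayed expression is antisymmetric in $u$ and $t$. Lemma~\ref{order-lem} lets us integrate both variables over the same circle, so the integral vanishes.
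\end{proof}

The next identity is the most delicate one. Like part (c) above, it depends on the factors $2+\beta u$.

\begin{lemma}\label{fork-lem}
Suppose $r$ is unmarked, $(p_{r-1},p_r)=(3,2)$, and all other entries of $p$ exceed $3$. Then
\[
\partial_2\partial_{\bar1}\partial_1\partial_2\,\Phi(p)=\Phi(p_1,\dots,p_{r-2})=\partial_{\bar1}\partial_1\partial_2\partial_1\,\Phi(p).
\]
\end{lemma}

\begin{proof}
The second equality follows from parts (a), (b), (a), and (c) of Lemma~\ref{rules-lem}, applied in that order.

For the first, write $u=u_{r-1}$ and $v=u_r$. The operators act only on the factor $\phi_2(u)\phi_1(v)$, and $\partial_2$ sends this to
\[
\phi_1(u)\phi_1(v)=\frac{\phi_1(u)\phi_2(v)}{v\ominus u}+\frac{\phi_2(u)\phi_1(v)}{u\ominus v}.
\]
The equality holds because $\frac{v\oplus x_2}{v\ominus u}+\frac{u\oplus x_2}{u\ominus v}=1$. By \eqref{dd4} we have
\[
\partial_{\bar1}\partial_1\bigl(\phi_1(u)\phi_2(v)\bigr)=(u\oplus u)\,\phi_{-3}(u)\phi_1(v)\cdot(u\ominus x_3)(v\oplus x_2).
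\]
Applying $\partial_2$ by means of \eqref{dd3}, we find that the four operators together turn $\phi_2(u)\phi_1(v)$ into
\begin{equation}\label{two-terms}
(u\oplus v)\left(\frac{(u\oplus u)\phi_{-3}(u)\phi_1(v)}{v\ominus u}+\frac{(v\oplus v)\phi_{-3}(v)\phi_1(u)}{u\ominus v}\right).
\end{equation}
The factor $u\oplus v$ cancels $\kappa_{r-1,r}$. By \eqref{degree-eq}, the functions
\[
\textstyle a(u)=(2+\beta u)\,\omega_{r-1}(u)\phi_0(u)\prod_{i<r-1}\kappa_{i,r-1}
\quad\text{and}\quad
b(v)=\omega_r(v)\phi_0(v)\prod_{i<r-1}\kappa_{ir}
\]
are simple products of degree $0$. We must show that the two terms of \eqref{two-terms} contribute a total of $1$ after integrating over $u$ and $v$.

In the second term, the part depending on $v$ is a constant multiple of
\[
\frac{(v\oplus v)\,b(v)\,dv}{(u-v)(v\ominus x_1)(v\ominus x_2)(v\ominus x_3)}.
\]
This has no poles outside the circle for $v$ and is $O(v^{-2})\,dv$ at infinity, so its integral is zero.

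For the first term, put $f(u)=u\,a(u)/\prod_{i=1}^3(u\ominus x_i)$ and $g(v)=b(v)(v\oplus x_1)$. These are simple products of degrees $-2$ and $1$. As $v$ lies outside the circle for $u$, Cauchy's formula and Lemma~\ref{simple-lem} give
\[
\oint\!\!\oint\frac{f(u)g(v)}{v\ominus u}\,\db u\,\db v
=\oint g(v)\left(\frac{1}{2\pi\sqrt{-1}}\oint\frac{f(u)\,du}{v-u}\right)\db v
=\oint f(v)g(v)\,\db v=1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main-thm}}\label{proof-sect}

Our plan is to extend the integrals $\Phi_P$ to a family indexed by all involutions and then to apply Lemma~\ref{unique-lem}. For a word $\bi=i_1i_2\cdots i_m$, write $\partial_\bi=\partial_{i_m}\cdots\partial_{i_2}\partial_{i_1}$, so that the first letter acts first.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Fix $\epsilon$ and $n\geq2$. Let $Q$ be whichever of $[n]$ and $[2,n]$ has $z_Q\in I_n^\epsilon$. Then $-z_Q$ is a base point, and the involution words of $-z$ start from this base point whenever $z\in I_n^\epsilon$. They are untwisted if $Q=[n]$ and twisted if $Q=[2,n]$.

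\begin{claim}\label{claim1}
If $z\in I_n^\epsilon$, then $\partial_\bi\Phi_Q$ has the same value for all $\bi\in\iR(-z)$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\ellhat(-z)$. Braid moves do not change $\partial_\bi$, and by induction an exchange of proper prefixes does not change $\partial_\bi\Phi_Q$. By Theorem~\ref{hh-thm}, we may thus assume that $\iR(-z)=\iR_\theta(w_J)$ for one of the sets $J$ in \eqref{J-eq}.

Suppose $J=\{k,k+1\}$. The two words are $k\,(k+1)$ and $(k+1)\,k$. The set $Q$ contains $k$, $k+1$, and $k+2$, so Lemma~\ref{rules-lem}(d) applies.

Suppose $Q=[n]$ and $J=\{\bar1,2\}$. By Lemma~\ref{rules-lem}(b) we may delete the entry $1$ from $\Phi_Q$, and this shows that $s_0$ fixes $\Phi_Q$. Since $s_0$ commutes with $\partial_2$ and conjugates $\partial_1$ to $\partial_{\bar1}$, this case follows from the case $J=\{1,2\}$.

Suppose $Q=[2,n]$ and $J=\{\bar1,1\}$. The two words are $1$ and $\bar1$. Here $s_0$ fixes $\Phi_Q$. It also fixes $\partial_1\Phi_Q=\Phi^\epsilon(n,\dots,3)$, where we have used Lemma~\ref{rules-lem}(a) and (b). Hence $\partial_{\bar1}\Phi_Q=s_0\partial_1s_0\Phi_Q=\partial_1\Phi_Q$.

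In the two remaining cases, $-z$ is $z_{[3]}$ with $J=\{\bar1,1,2\}$, or $z_{[4]}$ with $J=\{\bar1,1,2,3\}$. By induction, $\partial_\bi\Phi_Q$ depends only on the last letter of $\bi$. If $i$ and $j$ are distinct elements of $J\setminus\{2\}$, then $s_i$ and $s_j$ commute and $-z$ has an involution word ending in $ij$. So all last letters other than $2$ give the same value. It remains to compare one word ending in $2$ with one word ending in $\bar1$.

For $z_{[3]}$ we use the words $21\bar12$ and $121\bar1$. In one-line notation, they correspond to the chains
\[
\bar123\to\bar132\to3\bar21\to\bar1\bar3\bar2\to\bar1\bar2\bar3
\qquad\text{and}\qquad
\bar123\to1\bar23\to12\bar3\to21\bar3\to\bar1\bar2\bar3.
\]
Since $Q=[2,n]$, Lemma~\ref{fork-lem} says that they have the same effect on $\Phi_Q$.

For $z_{[4]}$ we use the same two words preceded by $1\bar123$, which is an involution word for $z_{\{1,4\}}$. Now $Q=[n]$, and parts (b), (c), and (a) of Lemma~\ref{rules-lem} give
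\[
\partial_3\partial_2\partial_{\bar1}\partial_1\Phi_Q=\partial_3\partial_2\Phi^\epsilon(n,\dots,5,4,3)=\Phi^\epsilon(n,\dots,5,3,2).
\]
The last index on the right is unmarked, so Lemma~\ref{fork-lem} applies again.
\end{proof}

Write $\Psi^{(n)}_z$ for the common value in Claim~\ref{claim1}, and let $i\in\{\bar1,1,\dots,n-1\}$. If $i\in\Des(z)$, then appending $i$ to a word in $\iR(-z)$ gives a word in $\iR(-(z\star s_i))$, so $\partial_i\Psi_z^{(n)}=\Psi^{(n)}_{z\star s_i}$. If $i\notin\Des(z)$, then some word in $\iR(-z)$ ends in $i$, so $\partial_i\Psi^{(n)}_z=-\beta\Psi^{(n)}_z$. Thus \eqref{rec-eq} holds for these letters.

\begin{claim}\label{claim2}
If $P\subseteq[n]$ and $z_P\in I_n^\epsilon$, then $\Psi^{(n)}_{z_P}=\Phi_P$.
\end{claim}

\begin{proof}[Proof of the claim]
This is true for $P=Q$, and it is preserved by the following two moves.

The first replaces an element $k+1\in P$ by $k$, where $k\geq1$ and $k\notin P$. Here $k\in\Des(z_P)$ and $z_P\star s_k$ is the new diagonal involution, so we can use Lemma~\ref{rules-lem}(a). The second deletes $1$ and $2$ when both lie in $P$. Here $z_{P\setminus\{1,2\}}=z_P\star s_1\star s_{\bar1}$ and both steps are descents, so we can use Lemma~\ref{rules-lem}(b) and (c).

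These moves lead from $Q$ to any set $P$ whose size has the correct parity. Indeed, we may lower and delete the two smallest elements repeatedly until $|P|$ elements remain, and then lower those elements into place.
\end{proof}

Claim~\ref{claim2} for $n+1$ shows that $\Psi^{(n+1)}_{z_Q}=\Phi_Q=\Psi^{(n)}_{z_Q}$. Every element of $I_n^\epsilon$ is reached from $z_Q$ by a sequence of descents, so $\Psi_z:=\Psi^{(n)}_z$ does not depend on $n$. We obtain a family indexed by $I^\epsilon$ that satisfies \eqref{rec-eq} for all letters. Its value at the base point is $\Phi_\varnothing=1$ or $\Phi_{\{1\}}=1$, the latter by Lemma~\ref{rules-lem}(b). Each $\Psi_z$ is homogeneous, and $\ellhat(z)$ divided differences take it to $1$, so its degree is $\ellhat(z)$. Lemma~\ref{unique-lem} now gives $\Psi_z=\iG_z$, and the theorem follows from Claim~\ref{claim2}.
\end{proof}

\section{Symmetric functions and enumeration}\label{app-sect}

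Form $\sG_z$ from $\iG_z$ by setting every $x_i=0$, and form $\sF_z$ from $\sG_z$ by setting $\beta=0$. The second function is a sum of the type D Stanley symmetric functions of \cite{BH}. In this section we evaluate both for diagonal involutions and deduce Conjecture~\ref{mp-conj}.

\subsection{Determinantal formulas}

We use Frobenius notation, in which $(a_1,\dots,a_k\mid b_1,\dots,b_k)$ is the partition with $k$ diagonal boxes whose $i$th row and column have lengths $a_i+i$ and $b_i+i$. For $P=\{p_1>\dots>p_r\}$ define $c(P)=\lfloor r/2\rfloor$ and
\[
\lambda(P)=\begin{cases}
(p_2-1,p_4-1,\dots,p_r-1\mid p_1-1,p_3-1,\dots,p_{r-1}-1)&r\text{ even}\\
(p_1-2,p_3-2,\dots,p_{r-2}-2\mid p_2,p_4,\dots,p_{r-1})&r\text{ odd},\ p_r=1\\
(p_1-2,p_3-2,\dots,p_r-2\mid p_2,p_4,\dots,p_{r-1},0)&r\text{ odd},\ p_r>1.
\end{cases}
\]

\begin{proposition}\label{det-prop}
Write $\lambda(P)=(a_1,\dots,a_k\mid b_1,\dots,b_k)$. Let $\eta_i(u)=2+\beta u$ for $i\leq c(P)$ and $\eta_i(u)=1$ otherwise. Then $\sG_{z_P}=\det[M_{ij}]_{i,j\in[k]}$, where
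\[
M_{ij}=\oint\!\!\oint_{|u|\geq2|v|}\frac{u^{b_i}\,v^{a_j}\,\phi_0(u)\,\phi_0(v)}{\eta_i(u)\,(1+\beta u)^{k-i}\,(1+\beta v)^{k-j}\,(u\oplus v)}\,\db u\,\db v.
\]
\end{proposition}

\begin{proof}
Set $x=0$ in Theorem~\ref{main-thm}, so that $\phi_l(u)$ becomes $u^l\phi_0(u)$. If $r$ is odd and $p_r=1$, remove the last variable by Lemma~\ref{rules-lem}(b). Rename the marked variables $u_1,\dots,u_{c(P)}$ and the unmarked variables $v_1,\dots,v_k$, keeping their order. By Lemma~\ref{order-lem}, we may integrate all $v_j$ over one circle and all $u_i$ over a larger one.

If $r$ is odd and $p_r>1$, then $k=c(P)+1$. In this case insert the factor
\[
\oint\phi_0(u_k)\frac{\prod_{i<k}(u_k\ominus u_i)}{\prod_{j\leq k}(u_k\oplus v_j)}\,\db u_k,
\]
which equals $1$ by Lemma~\ref{simple-lem}. In every case the integrand is now
\[
\prod_{i=1}^k\frac{u_i^{b_i}\,v_i^{a_i}\,\phi_0(u_i)\,\phi_0(v_i)}{\eta_i(u_i)}\cdot\frac{\prod_{i<j}(u_j\ominus u_i)(v_j\ominus v_i)}{\prod_{i,j}(u_i\oplus v_j)}.
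\]
Cauchy's determinant, written in the variables $1+\beta u_i$ and $1+\beta v_j$, shows that the last fraction equals
\[
\textstyle\det\bigl[\frac{1}{u_i\oplus v_j}\bigr]\prod_i\bigl((1+\beta u_i)(1+\beta v_i)\bigr)^{i-k}.
\]
Expanding the determinant and integrating term by term gives the result.
\end{proof}

Define $q_l$ by $\sum_lq_lt^l=\prod_j\frac{1+ty_j}{1-ty_j}$. The \defn{Schur $S$-function} $S_\lambda$ is the image of the Schur function $s_\lambda$ under the ring homomorphism sending the $l$th complete symmetric function to $q_l$. This map also sends the $l$th elementary symmetric function to $q_l$. It doubles the odd power sums and kills the even ones \cite[Ch.~III]{Macdonald}.

\begin{theorem}\label{S-thm}
For every finite set $P$ we have $\sF_{z_P}=2^{-c(P)}S_{\lambda(P)}$.
\end{theorem}

\begin{proof}
At $\beta=0$ we have $\phi_0(u)=\sum_lq_lu^{-l}$ and $\frac1{u\oplus v}=\sum_{l\geq0}(-v)^lu^{-l-1}$. Therefore
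\[
\textstyle\eta_i(0)\,M_{ij}=\sum_{l\geq0}(-1)^lq_{a_j+1+l}\,q_{b_i-l}=S_{(a_j\mid b_i)}.
\]
The last equality, and the identity $\det[S_{(a_j\mid b_i)}]=S_{\lambda(P)}$, are the images of the hook formula and the Giambelli formula for Schur functions \cite[\S I.3, Ex.~9]{Macdonald}.
\end{proof}

\subsection{Product formulas}

For a strict partition $\mu$ with $k$ parts, Ikeda and Naruse \cite{IN} define the symmetric function $GP_\mu$ by
\begin{equation}\label{GP-eq}
GP_\mu(y_1,\dots,y_m)=\frac1{(m-k)!}\sum_{\sigma\in S_m}\sigma\Biggl(y_1^{\mu_1}\cdots y_k^{\mu_k}\prod_{i=1}^k\prod_{j=i+1}^m\frac{y_i\oplus y_j}{y_i\ominus y_j}\Biggr)
\end{equation}
for $m\geq k$. At $\beta=0$, the next result combines with Theorem~\ref{S-thm} to recover instances of the classical fact that the square of a Schur $P$-function is a multiple of an $S$-function \cite[\S III.8]{Macdonald}.

\begin{theorem}\label{GP-thm}
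Suppose the parts of $\mu=(\mu_1>\dots>\mu_k>0)$ differ by at least two, and let $P=\{\mu_1+1,\mu_1,\dots,\mu_k+1,\mu_k\}$. Then $\sG_{z_P}=GP_\mu^2$. If $\mu_k\geq2$, then also $\sG_{z_{P\cup\{1\}}}=GP_\mu^2$.
\end{theorem}

\begin{proof}
Both sets give the data $a_i=\mu_i-1$, $b_i=\mu_i$, and $\eta_i(u)=2+\beta u$ in Proposition~\ref{det-prop}. Define
\[
f_i(u)=\frac{u^{\mu_i-1}\phi_0(u)}{(2+\beta u)(1+\beta u)^{k-i}},\qquad g_i=\oint f_i(u)\,\db u,
\]
and
\[
N_{ij}=\oint\!\!\oint f_i(u)f_j(v)\,\frac{v-u}{u\oplus v}\,\db u\,\db v.
\]
By Lemma~\ref{order-lem}, it does not matter which circle is larger in $N_{ij}$, so the matrix $N$ is skew-symmetric. Since $\frac{u(2+\beta v)}{u\oplus v}=1-\frac{v-u}{u\oplus v}$, we have $M=gg^\top-N$. Thus
\[
\sG_{z_P}=\det(-N)+g^\top\operatorname{adj}(-N)\,g.
\]
If $k$ is even, then the adjugate is skew-symmetric and this is $\operatorname{Pf}(N)^2$. If $k$ is odd, then $\det(-N)=0$ and this is the square of the Pfaffian of $\left(\begin{smallmatrix}N&g\\-g^\top&0\end{smallmatrix}\right)$.

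Now observe that $\frac{v-u}{u\oplus v}=\frac{\tau(v)-\tau(u)}{\tau(v)+\tau(u)}$ for $\tau(u)=\frac u{2+\beta u}$. Schur's Pfaffian identity \cite[\S III.8]{Macdonald}, with a border of ones when $k$ is odd, shows that either Pfaffian above is, up to sign,
\[
\oint\cdots\oint\ \prod_{i=1}^k\frac{u_i^{\mu_i-1}\phi_0(u_i)}{2+\beta u_i}\prod_{i<j}\frac{u_j\ominus u_i}{u_j\oplus u_i}\ \db u_1\cdots\db u_k
\]
over circles of increasing radius. Let $y_1,\dots,y_m$ be distinct and nonzero, with all other $y$-variables zero, and integrate over $u_1$ first. The only poles inside the circle are at $u_1=y_l$. Such a pole contributes $y_l^{\mu_1}\prod_{j\neq l}\frac{y_l\oplus y_j}{y_l\ominus y_j}$, and it leaves behind factors $\frac{u_j\ominus y_l}{u_j\oplus y_l}$ that delete $y_l$ from each remaining $\phi_0(u_j)$. Continuing in this way yields \eqref{GP-eq}.
\end{proof}

\begin{corollary}
If $w_0$ is the longest element of $D_n$, then $\sG_{w_0}=\bigl(GP_{(n-1,n-3,\dots)}\bigr)^2$. When $n$ is odd, $\sG_{s_0w_0}$ is given by the same formula.
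\end{corollary}

\begin{proof}
Take $\mu=(n-1,n-3,\dots)$. Then $P=[n]$ for even $n$ and $P=[2,n]$ for odd $n$.
\end{proof}

\subsection{Counting flattened words}

We can now state the enumerative result.

\begin{theorem}\label{count-thm}
If $P$ is any finite set of positive integers, then $|\fR(z_P)|=f^{\lambda(P)}$.
\end{theorem}

The proof requires one lemma about the fibers of the flattening map. Write $o(\bi)$ for the number of letters of $\bi$ that are equal to $1$ or $\bar1$.

\begin{lemma}\label{flat-lem}
If $\bi\in\iR(z_P)$, then exactly $2^{o(\bi)-c(P)}$ words in $\iR(z_P)$ have the same flattening as $\bi$.
\end{lemma}

\begin{proof}
Draw an involution $z$ by labeling the position $j\geq1$ with $+$ if $z(j)=j$, labeling it with $-$ if $z(j)=-j$, and otherwise joining it to $|z(j)|$ by an arc that carries the sign of $z(j)$. For a letter $i$ with $|i|=k$, the operation $\star s_i$ acts on the positions $k$ and $k+1$ as follows.
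\begin{itemize}
\item If both are labeled $-$, then $i$ is a descent.
\item If both are labeled $+$, then an arc joining them is created. It is negative exactly when $i=\bar1$.
\item If they are joined by an arc, then the arc is destroyed. Both positions become $-$ if the arc is negative and $i\neq\bar1$, or if the arc is positive and $i=\bar1$. Otherwise $i$ is a descent.
\item In all other cases the two positions are exchanged. If $i=\bar1$, then each arc ending at one of them also changes sign.
\end{itemize}
By \eqref{length-eq}, an involution word never uses a descent. If we ignore the signs of arcs, the sequence of diagrams along such a word is therefore determined by its flattening.

Consider this sequence for $\bi$. The first and last diagrams have no arcs. The number of labels $-$ starts at $0$ or $1$, ends at $|P|$, and grows by two whenever an arc is destroyed. So exactly $c(P)$ arcs are created. For each arc $e$, let $O_e$ be the set of times $t$ with $|i_t|=1$ at which $e$ is created, is destroyed, or has an endpoint moved.

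Let $\mathbf j$ have the same flattening as $\bi$. We assert that $\mathbf j\in\iR(z_P)$ if and only if, for every $e$, an odd number of the times $t\in O_e$ have $j_t=\bar1$. By the rules above, this parity condition says exactly that the destruction of $e$ produces two labels $-$, so it is necessary. If it holds for every arc, then $\mathbf j$ passes through the same unsigned diagrams as $\bi$. It then ends at $z_P$ and has length $\ellhat(z_P)$, so it lies in $\iR(z_P)$.

We have found a system of $c(P)$ affine equations over $\mathbb F_2$ in $o(\bi)$ unknowns. It has the solution $\bi$, and in particular each $O_e$ is nonempty. It remains to see that the equations are independent. Given a nonempty set $E$ of arcs, let $t$ be the least element of $\bigcup_{e\in E}O_e$. An endpoint of $e$ can arrive at position $1$ only at a time in $O_e$. So no arc in $E$ ends at position $1$ just before time $t$. Hence $t$ lies in $O_e$ for only one $e\in E$, and the linear parts of the equations indexed by $E$ do not sum to zero.
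\end{proof}

\begin{proof}[Proof of Theorem~\ref{count-thm}]
Let $m=\ellhat(z_P)$, which equals $|\lambda(P)|$ by Theorem~\ref{S-thm}. The coefficient of $t$ in $F(t)$ is $T_{\bar1}+T_1+2T_2+\dots+2T_{n-1}$. By \eqref{module-eq} and Lemma~\ref{flat-lem}, the coefficient of $y_1y_2\cdots y_m$ in $\sF_{z_P}$ is therefore
\[
\textstyle\sum_{\bi\in\iR(z_P)}2^{m-o(\bi)}=2^{m-c(P)}\,|\fR(z_P)|.
\]
Among the products of power sums of degree $m$, only the $m$th power of the first involves this monomial. Hence its coefficient in $S_{\lambda(P)}$ is $2^mf^{\lambda(P)}$, and the result follows from Theorem~\ref{S-thm}.
\end{proof}

\begin{example}
If $P=\{3,4\}$, then $\lambda(P)=(2\mid3)=(3,1,1,1)$. So the involution $12\bar3\bar4\in D_4$ has $10$ flattened involution words. Four of these end in $2$ and six end in $3$.
\end{example}

\begin{corollary}\label{conj-cor}
Conjecture~\ref{mp-conj} is true.
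\end{corollary}

\begin{proof}
We have $\iR_{\mathrm{id}}(w_0)=\iR(z_P)$ when $P$ is the set of even size among $[n]$ and $[2,n]$, and $\iR_*(w_0)=\iR(z_P)$ when $P$ is the set of odd size. The corresponding values of $c=c(P)$ are $\lfloor n/2\rfloor$ and $\lceil n/2\rceil-1$.

In both cases $\lambda(P)$ has $\lfloor n/2\rfloor$ diagonal boxes, with $a_i=n-2i$ for all $i$ and $b_i=n+1-2i$ for $i\leq c$. When $c<\lfloor n/2\rfloor$, the integer $n$ is even and the one remaining coordinate is $b_{n/2}=0$. Thus, for $i\leq\lfloor n/2\rfloor$, row $i$ has length $n-i$, while column $i$ has length $n+1-i$ if $i\leq c$ and length $n-i$ otherwise. These are the row and column lengths of $\delta_n\cup(c)$, so the corollary follows from Theorem~\ref{count-thm}.
\end{proof}

\end{document}
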